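\documentclass[a4paper,11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{claim}{Claim}
\newtheorem*{known}{Theorem A}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ch}{\widehat{\mathbb{C}}_n}
\newcommand{\X}{\mathcal{X}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Mdim}{\mathcal{M}_{\mathrm{dim}}}
\newcommand{\sh}{\widehat{s}}
\newcommand{\mh}{\widehat{m}}
\newcommand{\eh}{\widehat{e}}
\newcommand{\loss}[1]{\ell(s,\sh_{#1})}
\newcommand{\wmax}{w_{\max}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\tos}{\to_{*}}
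\newcommand{\hyp}[1]{\textup{\textbf{(#1)}}}
\DeclareMathOperator{\card}{Card}
\DeclareMathOperator*{\argmin}{argmin}

\begin{document}
\title{The exact price of dimensionality-based penalties\\ in heteroscedastic regression}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The simplest way to choose among least-squares estimators is to add to the empirical risk a function of the dimension of the model, as Mallows' $C_p$ does \cite{Mal}. This is asymptotically optimal when the noise level is constant \cite{Li}. When it is not, optimality has been proved for cross-validation \cite{And} and for resampling-based penalties, first with regressograms \cite{ArlRP}, then with piecewise polynomials and strongly localized bases \cite{Sau,NS}. Penalties proportional to the dimension still satisfy oracle inequalities, with larger constants \cite{Arl,CDM}. Arlot \cite{Arl} showed that some loss is unavoidable: for regressograms with one bin size on each half of $[0,1]$, every function of the dimension misses the oracle by a factor $\C_1>1$. We know of no later lower bound.

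Three questions remain. The first is the size of the factor. The proof in \cite{Arl} never gives more than $1+1/17$, while the upper bound there is $2r-1$, where $r$ is the ratio of the extreme noise variances. The second is what happens for other models than regressograms. The third is the conjecture, made in \cite[Section~2.3]{Arl}, that the result persists when the split between the two bin sizes is also selected. We answer them by studying the \emph{price} of dimensionality-based penalties, that is, the smallest loss they can reach divided by the loss of the oracle.

\medskip

Section~\ref{sec.general} treats general linear models. Theorem~\ref{th.nonas} bounds the loss from both sides, without smoothness of the signal or localization of the bases. When the bias decreases like a power of the dimension, in a sense made precise there, Theorem~\ref{th.limit} shows that the price converges. It gives the limit, and a necessary and sufficient condition for the limit to be~$1$.

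Section~\ref{sec.explicit} makes this explicit. First, Theorem~\ref{th.formula} gives the price in closed form for piecewise polynomials of any degree, with fixed or increasingly many splits, and shows that linear penalties come arbitrarily close to it. It allows Sobolev signals, non-uniform designs, Gaussian noise and a vanishing noise level. Second, Theorem~\ref{th.var} proves the variable-split conjecture for the signal $s(x)=x$ of \cite{Arl}, with an explicit constant, and shows how its hypothesis must change for other signals. Third, Theorem~\ref{th.worst} finds the worst price for a given $r$. It is $2r-1$ over arbitrary collections, but equivalent to $r^{2/3}/3$ for large $r$ with the collection of \cite{Arl}.

Section~\ref{sec.concl} draws conclusions, and Section~\ref{sec.proofs} contains the proofs.

\section{Framework}

\subsection{Regression with linear models}

The data $(X_i,Y_i)_{1\le i\le n}$ are independent copies of a pair $(X,Y)\in\X\times\R$ such that
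\[ Y=s(X)+\sigma(X)\varepsilon,\qquad \E[\varepsilon\mid X]=0,\qquad \E[\varepsilon^2\mid X]=1,\qquad \sigma\ge0, \]
and $s\in L^2(P_X)$. A function $t$ has loss $\ell(s,t)=\E(t(X)-s(X))^2$ and empirical risk $P_n\gamma(t)=n^{-1}\sum_i(Y_i-t(X_i))^2$.

Let $(S_m)_{m\in\M_n}$ be finitely many subspaces of $L^2(P_X)$, of dimensions $D_m\ge1$. We write $s_m$ for the projection of $s$ onto $S_m$, and $\sh_m$ for a minimizer of $P_n\gamma$ over $S_m$. Let $K_m=\sum_j\varphi_j^2$, where $(\varphi_j)$ is an orthonormal basis of $S_m$. The bias and the variance term of $m$ are
\[ b_m=\ell(s,s_m),\qquad v_m=n^{-1}\E[\sigma(X)^2K_m(X)]\le\|\sigma\|_\infty^2D_m/n . \]
Assumption set \hyp{AS} requires, for some constant $A$:
\begin{enumerate}
\item[\hyp{A1}] $\|\sigma\|_\infty\le A$ and $\E[\exp(\varepsilon^2/A^2)\mid X]\le2$;
\item[\hyp{A2}] $\|K_m\|_\infty\le An/(\ln n)^2$ and $\|s-s_m\|_\infty\le A$ for every $m\in\M_n$;
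\item[\hyp{A3}] $\rho_n:=\sqrt{\ln(n^3\card\M_n)}\,/\ln n$ tends to $0$.
\end{enumerate}

\subsection{Dimensionality-based penalties and their price}

Let $\D_n=\{D_m: m\in\M_n\}$ and
\[ \Mdim(D)=\argmin_{m\in\M_n,\ D_m=D}P_n\gamma(\sh_m),\qquad \Mdim=\bigcup_{D\in\D_n}\Mdim(D). \]
Every minimizer of $P_n\gamma(\sh_m)+F(D_m)$ lies in $\Mdim$, even if $F$ depends on the data and on their distribution \cite[Lemma~1]{Arl}. Conversely, taking $F$ very large except at $D$ gives $\Mdim(D)$. We therefore define the price by
\[ \Ch=\frac{\min_{m\in\Mdim}\loss{m}}{\min_{m\in\M_n}\loss{m}} . \]
For $z\in[0,\infty]$, we write $Z_n\tos z$ if $\Prob(Z_n\notin O)=\mathcal O(n^{-2})$ for every neighbourhood $O$ of $z$.

\subsection{Piecewise polynomial collections}\label{sec.collec}

Let $\X=[0,1]$, $q\ge1$ and $M_n=\lfloor n/(\ln n)^2\rfloor$. A finite set $\bt\subset(0,1)$ of \emph{splits} cuts $[0,1]$ into \emph{blocks} $B$. Cutting each block into equal \emph{cells} of length at least $1/M_n$ gives a partition $m$. The model $S_m$ consists of the functions that are polynomials of degree less than $q$ on each cell. We take for $\M_n$ all such partitions, with the splits chosen in one of three ways.
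\begin{enumerate}
\item[\hyp{Fix}] $\bt$ is a given set.
\item[\hyp{Var}] $\bt$ is any set of $k$ points of $\{j/\sqrt n: 1\le j\le\sqrt n-1\}$, with $k\ge1$ fixed.
\item[\hyp{Grow}] $\bt=\{j/k_n:1\le j<k_n\}$, with $k_n\to\infty$ and $k_n=o(\ln n)$.
\end{enumerate}
The partition with a single cell may be added, as it is in \cite{Arl}; this changes nothing below. For these collections we use assumption set \hyp{APP}:
\begin{itemize}
\item $X$ has a density $f$ that is bounded and bounded away from $0$;
\item $s^{(q-1)}$ is absolutely continuous, and $s^{(q)}\in L^2$ is not almost everywhere zero;
\item \hyp{A1} holds, and $\sigma$ is not almost everywhere zero;
\item either $\sigma$ has one-sided limits at every point, or $q=1$ and $f=1$.
\end{itemize}

\section{Earlier bounds on the price}

In the notation above, the closest earlier result reads as follows.

\begin{known}[Theorem~2 in \cite{Arl}]
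Consider \hyp{Fix} with $q=1$ and $\bt=\{1/2\}$. Let $X$ be uniform, $s(x)=x$, and the noise bounded. If the means of $\sigma^2$ on the two halves of $[0,1]$ are positive and have a ratio $r\neq1$, then $\Prob(\Ch<\C_1)=\mathcal O(n^{-2})$ for some $\C_1=\C_1(r)>1$.
\end{known}

The statement and the proof in \cite{Arl} also refer to a general twice continuously differentiable $s$. In the other direction, \cite[Proposition~2]{Arl} shows that for regressograms the penalty $2\|\sigma\|_\infty^2D_m/n$ loses at most a factor close to $2\max\sigma^2/\min\sigma^2-1$.

We keep the starting point of \cite{Arl,AC}: the loss is close to $b_m+v_m$, whereas the empirical risk is close to $b_m-v_m$ up to a term independent of $m$. Such approximations are proved in \cite{Sau,NS} for localized bases and bounded data. Our version, Lemma~\ref{le.conc}, relies on matrix concentration, a standard tool for least squares \cite{CDL}. Describing a fine partition by its density of knots is classical in spline theory \cite{BS,AS}.

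\section{The price for general linear models}\label{sec.general}

\subsection{A two-sided non-asymptotic bound}

For $D\in\D_n$, define the concave nonincreasing function
\[ g_D(\tau)=\min_{m\in\M_n,\ D_m=D}\{b_m-\tau v_m\},\qquad\tau\in\R . \]
Its values at $-1$, $0$ and $1$ correspond to the best risk, the best bias and the best empirical risk in dimension $D$. For $\eta\ne0$, let
\[ H_D(\eta)=g_D(1)-2\,\frac{g_D(1+\eta)-g_D(1)}{\eta},\qquad
\Delta(D)=\rho_n\Big(g_D(0)+\frac Dn\Big)+\frac{(\ln n)^2}{n} . \]

\begin{theorem}\label{th.nonas}
Assume \hyp{AS}. There is a constant $L$, depending only on $A$, such that the following holds with probability at least $1-Ln^{-2}$ when $\rho_n\le1/L$. For all $D\in\D_n$, $m\in\Mdim(D)$ and $\eta\in(0,1]$,
\[ H_D(-\eta)-\frac{L\Delta(D)}{\eta}\ \le\ \loss{m}\ \le\ H_D(\eta)+\frac{L\Delta(D)}{\eta} . \]
\end{theorem}

So the oracle of dimension $D$ reaches the value of $g_D$ at $-1$, whereas empirical risk minimization only reaches the value at $-1$ of the tangent to $g_D$ at $1$.

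\subsection{The limit of the price}

Given $p>0$, put $N=n^{1/(p+1)}$ and $\kappa=p/(p+1)$. The scaling assumption \hyp{Sc} asks for such a $p$ and for a nonconstant function $G:\R\to\R$ with $G(0)>0$. Let
\[ \RR^\star=\inf_{\theta>0}\theta^{-\kappa}G(-\theta). \]
It requires that each $d>0$ be the limit of $D_n/N$ for some $D_n\in\D_n$, and that whenever $D_n\in\D_n$ and $D_n/N\to d\in[0,\infty]$ along a subsequence:
\begin{enumerate}
\item[\hyp{S1}] if $0<d<\infty$, then $N^pg_{D_n}(\tau)\to d^{-p}G(\tau d^{p+1})$ for every $\tau\in\R$;
\item[\hyp{S2}] if $d=0$, then $N^pg_{D_n}(0)\to\infty$;
\item[\hyp{S3}] if $d=\infty$, then $\limsup ng_{D_n}(1)/D_n<0$ and $\liminf N^pg_{D_n}(-1)\ge\RR^\star$.
\end{enumerate}
Condition \hyp{S1} says that $\min_{D_m=D}\{D^pb_m-\theta\,nv_m/D\}$ tends to $G(\theta)$ when $D$ is of order $N$. The other two conditions discard dimensions of a different order. The function $G$ is necessarily concave and nonincreasing. With $G'_-$ and $G'_+$ its left and right derivatives, let
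\[ \RR_\pm(\theta)=\theta^{-\kappa}\big(G(\theta)-2\theta G'_\pm(\theta)\big),\qquad \RR^{\dim}=\inf_{\theta>0}\RR_-(\theta). \]

\begin{theorem}\label{th.limit}
Assume \hyp{AS} and \hyp{Sc}. Then
\[ N^p\min_{m\in\M_n}\loss{m}\tos\RR^\star\qquad\text{and}\qquad N^p\min_{m\in\Mdim}\loss{m}\tos\RR^{\dim}\in(0,\infty), \]
so that $\Ch\tos\C:=\RR^{\dim}/\RR^\star\in[1,\infty]$. Moreover, $\C=1$ if and only if $G$ is affine on $[-\theta,\theta]$ for some $\theta>0$ at which the infimum $\RR^\star$ is attained.
\end{theorem}

In words, dimensionality-based penalties are optimal only if, at an oracle dimension, the same models asymptotically minimize the risk, the bias and the empirical risk.

\section{Explicit values of the price}\label{sec.explicit}

For the collections of Section~\ref{sec.collec}, put
\[ p=2q,\qquad a=\omega_q\,f\cdot(s^{(q)})^2,\qquad \omega_q=q^{p}\min_{\deg Q<q}\int_0^1\Big(\frac{y^q}{q!}-Q(y)\Big)^2dy . \]
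Let $\U$ be the set of positive step functions on $[0,1]$ that have all their jumps in $\bt$ in case \hyp{Fix}, at most $k$ jumps in case \hyp{Var}, and any finite number of jumps in case \hyp{Grow}. Integrals are taken for the Lebesgue measure, over $[0,1]$ by default.

\begin{proposition}\label{pro.scaling}
Under \hyp{APP}, the three collections satisfy \hyp{AS} and \hyp{Sc}, with
\begin{equation}\label{eq.G}
G(\theta)=\inf\Big\{\int au^{-p}-\theta\int\sigma^2u\ :\ u\in\U,\ \int u=1\Big\}.
\end{equation}
\end{proposition}

\subsection{Fixed splits and increasingly many splits}

In case \hyp{Grow}, let $\alpha=a^{1/(p+1)}$ and $w=\sigma^2$. In case \hyp{Fix}, use the same definitions after replacing $a$ and $\sigma^2$ by their means on each block. Let $\wmax$ be the essential supremum of $w$, and for $\lambda>\wmax$ let
\begin{equation}\label{eq.Clambda}
\C(\lambda)=\frac{\int\alpha\,\big(\lambda+(p-1)w\big)(\lambda-w)^{-1/(p+1)}}{(p+1)\int\alpha\,w^{\kappa}}\ \in[1,\infty].
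\end{equation}

\begin{theorem}\label{th.formula}
Assume \hyp{APP}, and consider \hyp{Fix} or \hyp{Grow}.
\begin{enumerate}
\item[\textup{(i)}] $\Ch\tos\C=\inf_{\lambda>\wmax}\C(\lambda)$.
\item[\textup{(ii)}] $\C=1$ if and only if, almost everywhere on $\{\alpha>0\}$, $w$ equals a constant $w_0\ge\wmax/2$.
\item[\textup{(iii)}] If $\mh$ minimizes $P_n\gamma(\sh_m)+\lambda D_m/n$, then
\[ \frac{\loss{\mh}}{\min_{m\in\M_n}\loss{m}}\tos\begin{cases}\C(\lambda)&\text{if }\lambda>\wmax,\\ \infty&\text{if }0\le\lambda<\wmax.\end{cases} \]
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item In the setting of Theorem~A, with $r>1$, the supremum of the valid constants $\C_1$ is
\[ \C=\min_{\lambda>r}\frac{(\lambda+r)(\lambda-r)^{-1/3}+(\lambda+1)(\lambda-1)^{-1/3}}{3(1+r^{2/3})} . \]
\item In case \hyp{Grow}, if $s^{(q)}\neq0$ almost everywhere, then $\C>1$ for every $\sigma$ that is not almost everywhere constant.
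\item For a general signal, $\C$ does not depend on the noise alone. With two blocks, $\C=1$ if $s$ is constant on the less noisy one.
\end{enumerate}
\end{remark}

The same formula holds on any feature space and for bases that are not localized.

\begin{proposition}\label{pro.sums}
Split $\X$ into regions $\X_1,\dots,\X_k$. For $D\ge1$, let $S_{j,D}$ be a $D$-dimensional space of functions supported in $\X_j$. Let $b_j(D)>0$ be its squared distance to $s\mathbf 1_{\X_j}$, and $v_j(D)$ its variance term. Assume that $D^pb_j(D)\to A_j>0$ and $nv_j(D)/D\to w_j>0$ as $D\to\infty$, for some $p>0$. If the collection of all sums $\bigoplus_jS_{j,D_j}$ with $1\le D_j\le M_n$ satisfies \hyp{AS}, then Theorem~\ref{th.formula} holds for it, with each integral $\int\alpha\,\phi(w)$ replaced by $\sum_jA_j^{1/(p+1)}\phi(w_j)$.
\end{proposition}

An example is $s(x)=x$ with a uniform design and the cosine basis on each half of $[0,1]$. Then $p=3$, and $w_1,w_2$ are the means of $\sigma^2$ on the two halves.

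\subsection{Variable splits}

For a set $\bt$ of $k$ splits, let $w_B$ be the mean of $\sigma^2$ on the block $B$, and
\[ \beta_B=\Big(|B|^p\int_Ba\Big)^{1/(p+1)},\qquad\beta(\bt)=\sum_B\beta_B,\qquad\mu_B=\frac{\beta_B}{\beta(\bt)} . \]
Call $\bt$ \emph{best approximating} if it minimizes $\beta$ among sets of $k$ splits. This notion does not involve the noise. Such a set exists, because $\beta$ extends continuously to coinciding splits and, by H\"older's inequality, adding a split does not increase it.

\begin{theorem}\label{th.var}
Assume \hyp{APP} and consider \hyp{Var}. Then $\Ch\tos\C$, where $\C$ is given by Theorem~\ref{th.limit} and \eqref{eq.G}.
\begin{enumerate}
\item[\textup{(i)}] If $\bt$ is best approximating, and the $w_B$ with $\mu_B>0$ are not all equal, then
\[ \C\ge\frac{\big(\sum_B\mu_Bw_B\big)^\kappa}{\sum_B\mu_Bw_B^\kappa}>1 . \]
\item[\textup{(ii)}] If $a$ is constant, every $\bt$ is best approximating, with $\mu_B=|B|$. In this case $\C>1$ if and only if $\sigma$ is not almost everywhere constant.
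\item[\textup{(iii)}] Let $q=k=1$, $f=1$ and $s(x)=\sin(\pi x)$. There is a smooth positive $\sigma$ such that $\int_0^{1/2}\sigma^2\ne\int_{1/2}^1\sigma^2$ and $\C=1$.
\end{enumerate}
\end{theorem}

Under the hypotheses of Theorem~A on the data, parts (i) and (ii) give
\[ \C\ge\frac{2^{1/3}(1+r)^{2/3}}{1+r^{2/3}}>1 . \]
So Theorem~A extends to a variable split, as conjectured in \cite{Arl}, and its constant still depends only on $r$. By (iii), this extension is false for a general smooth signal. By (i), it becomes true once $1/2$ is replaced by a best approximating split, provided $s$ is nonconstant on each side of it.

\subsection{The worst price for a given range of noise levels}

Let $r>1$, and for $z>1$ let
\[ \psi(z)=\frac{z+p-1}{(p+1)(z-1)^{1/(p+1)}} . \]
The equation $\psi(\lambda)=\psi(\lambda/r)$ has a unique solution $\lambda_r$ in $(\max\{2,r\},2r)$. Put $\Gamma_p(r)=\psi(\lambda_r)$.

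\begin{theorem}\label{th.worst}
\begin{enumerate}
\item[\textup{(i)}] In the setting of Theorem~\ref{th.formula}, assume that $w_*\le w\le rw_*$ for some $w_*>0$. Then $\C\le\C(\lambda_rw_*)\le\Gamma_p(r)$. If there is at least one split, $\C=\Gamma_p(r)$ for some $s$ and $\sigma$. Moreover,
\[ \Gamma_p(r)\sim\frac{r^{\kappa}}{p+1}\quad(r\to\infty),\qquad\Gamma_p(r)-1\sim\frac{p\,(\ln r)^2}{2(p+1)^2}\quad(r\to1). \]
\item[\textup{(ii)}] For any collection satisfying \hyp{AS}, assume that $w_*\le\sigma^2\le rw_*$, and let $\mh$ be selected by the penalty $2rw_*D_m/n$. For some $L$ depending only on $A$, if $\rho_n\le1/L$, then with probability at least $1-Ln^{-2}$,
\[ \loss{\mh}\le(2r-1)\Big((1+L\rho_n)\min_{m\in\M_n}\loss{m}+\frac{L(\ln n)^2}{n}\Big). \]
For every $C<2r-1$, there is such a problem, with two regressogram models, in which $\Ch\tos C'$ for some $C'>C$.
\end{enumerate}
\end{theorem}

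For regressograms, the upper bound in (ii) is essentially \cite[Proposition~2]{Arl}. What is new is its validity for general models in random design, and its optimality among all dimensionality-based penalties. For $r=400$ and $p=2$, the constants in (i) and (ii) are about $18.2$ and $799$.

\subsection{Illustration}

The four distributions simulated in \cite[Section~5]{Arl} satisfy \hyp{APP}. The table compares the limit given by Theorem~\ref{th.formula} with the ratios of expected losses reported in \cite[Table~3]{Arl}, for sample sizes between $200$ and $1000$.
\begin{center}
\begin{tabular}{lcccc}
\hline
Experiment & X1--005 & S0--1 & XS1--05 & X1--005$\mu$02\\
\hline
Limit $\C$ & 1.458 & 1.483 & 1.230 & 1.695\\
Best dimensionality-based penalty \cite{Arl} & 1.507 & 1.595 & 1.262 & 1.683\\
Best linear penalty \cite{Arl} & 2.065 & 2.106 & 1.308 & 2.211\\
\hline
\end{tabular}
\end{center}
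The first two rows are close. The third shows that linear penalties can still be far from their limit at these sample sizes.

\section{Conclusion: What does the dimension cost?}\label{sec.concl}

For smooth signals and the collections \hyp{Fix} and \hyp{Grow}, nothing is gained asymptotically by using a nonlinear function of the dimension. The remaining loss is of second order under mild heteroscedasticity: for regressograms it is at most about $(\ln r)^2/9$ in relative terms. Under strong heteroscedasticity the price can reach $r^{\kappa}/(p+1)$, which is then what a penalty adapted to the noise can save.

These results have limits. The convergence statements concern a fixed distribution and come without a rate. When \hyp{Sc} fails, we only have the bounds of Theorems~\ref{th.nonas} and~\ref{th.worst}(ii). The exponentially large collections used for change-point detection \cite{AC} are not covered.

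\section{Proofs}\label{sec.proofs}

\subsection{Notation}

The letter $L$ denotes a constant that depends only on $A$ and may change from line to line. Let
\[ R_m=b_m+v_m,\qquad\eh_m=P_n\gamma(\sh_m)-P_n\gamma(s),\qquad\Delta_m=\rho_nR_m+(\ln n)^2/n . \]
With $c=(p+1)p^{-\kappa}$, we have for all $y,z\ge0$
\begin{equation}\label{eq.amgm}
\inf_{U>0}\{yU^{-p}+zU\}=c\,y^{1/(p+1)}z^\kappa .
\end{equation}

\subsection{Probabilistic tools}

We use two published inequalities, valid for $x\ge1$.

\emph{Bernstein's inequality for matrices} \cite[Theorem~1.6]{Tro}. Let $T$ be a random $d_1\times d_2$ matrix with $\|T\|\le b$ and $\|\E TT^\top\|,\|\E T^\top T\|\le V$. With probability at least $1-(d_1+d_2)e^{-x}$, the mean of $n$ independent copies of $T$ is within $L(\sqrt{Vx/n}+bx/n)$ of $\E T$ in operator norm.

\emph{The Hanson--Wright inequality} \cite[Theorem~1.1]{RV}. Let $e\in\R^n$ have independent centered coordinates with variance $1$ and $\E\exp(e_i^2/A^2)\le2$, and let $M$ be a fixed matrix. With probability at least $1-2e^{-x}$, we have $|e^\top Me-\operatorname{tr}M|\le L(\|M\|_F\sqrt x+\|M\|x)$. The usual sub-Gaussian bound $|z^\top e|\le L|z|\sqrt x$, for a fixed vector $z$, holds with the same probability.

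\begin{lemma}\label{le.conc}
Assume \hyp{AS} and $\rho_n\le1/L$. On an event $\Omega_n$ of probability at least $1-Ln^{-2}$, every $m\in\M_n$ satisfies
\[ |\loss{m}-(b_m+v_m)|\le L\Delta_m\qquad\text{and}\qquad|\eh_m-(b_m-v_m)|\le L\Delta_m . \]
\end{lemma}

\begin{proof}
Fix $m$ and drop the indices. Let $x=\ln(n^3\card\M_n)$ and $\bar K=An/(\ln n)^2$, so that $\bar Kx/n=A\rho^2$. Let $\varphi$ be the column vector of an orthonormal basis of $S_m$, and $h=s-s_m$. With $P_n$ the empirical mean, put
\[ \Sigma=P_n(\varphi\varphi^\top),\qquad W=P_n(h\varphi),\qquad Z=P_n(\sigma\varepsilon\varphi),\qquad\widehat v=P_n(\sigma^2K)/n . \]
If $\Sigma$ is invertible, the normal equations give
\begin{equation}\label{eq.exact}
\loss{m}=b+|\Sigma^{-1}(Z+W)|^2,\qquad\eh=P_nh^2+2P_n(\sigma\varepsilon h)-(Z+W)^\top\Sigma^{-1}(Z+W).
\end{equation}
Apply Bernstein's inequality to $\varphi\varphi^\top$, $h\varphi$, $h^2$ and $\sigma^2K$. Their norms are at most $\bar K$, $A\sqrt{\bar K}$, $A^2$ and $A^2\bar K$, and we can take $V=\bar K$, $\bar Kb$, $A^2b$ and $A^2\bar Knv$. Since $\E[h\varphi]=0$ and $D\le\bar K$, with probability at least $1-Lne^{-x}$,
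\begin{gather*}
\|\Sigma-I\|\le L\rho\le1/2,\qquad|W|^2\le L\rho^2(b+x/n),\\
|P_nh^2-b|\le L(\sqrt{bx/n}+x/n),\qquad|\widehat v-v|\le L(\sqrt{vx/n}+x/n).
\end{gather*}
Now condition on a design for which these bounds hold. We have $|Z|^2=\sum_{i,j}M_{ij}\varepsilon_i\varepsilon_j$, where $M_{ij}=n^{-2}\sigma(X_i)\sigma(X_j)\varphi(X_i)^\top\varphi(X_j)$. This matrix is positive semidefinite, with trace $\widehat v$ and $\|M\|\le A^2\|\Sigma\|/n\le L/n$. Hence $\|M\|_F^2\le L\widehat v/n$. With conditional probability at least $1-4e^{-x}$,
\[ \big||Z|^2-\widehat v\big|\le L(\sqrt{\widehat vx/n}+x/n),\qquad|P_n(\sigma\varepsilon h)|\le L\sqrt{x\,P_nh^2/n} . \]
Note that $\sqrt{yx/n}\le\rho y+x/(\rho n)$ for $y\ge0$, and that $x\le x/\rho\le(\ln n)^2$. Therefore each of
\[ |P_nh^2-b|,\qquad|P_n(\sigma\varepsilon h)|,\qquad\big||Z|^2-v\big|,\qquad\rho|Z|^2,\qquad|W|^2/\rho \]
is at most $L\Delta_m$. As $2|Z||W|\le\rho|Z|^2+|W|^2/\rho$, we get $\big||Z+W|^2-v\big|\le L\Delta_m$. Replacing $\Sigma^{-1}$ by $I$ in \eqref{eq.exact} changes the quadratic forms by at most $L\rho|Z+W|^2\le L\Delta_m$. A union bound over $m$ ends the proof.
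\end{proof}

To prove $Z_n\tos z$, it is enough to prove $Z_n\to z$ for every sequence of samples chosen in $\Omega_n$. From now on we fix such a sequence and argue deterministically.

\subsection{Proof of Theorem~\ref{th.nonas}}

Let $m\in\Mdim(D)$, let $m_0$ attain $g_D(1)$, and put $\zeta=b_m-v_m-g_D(1)\ge0$. Since $\eh_m\le\eh_{m_0}$, Lemma~\ref{le.conc} gives $\zeta\le L(\Delta_m+\Delta_{m_0})$. Furthermore,
\begin{equation}\label{eq.R}
R_m=g_D(1)+\zeta+2v_m\le g_D(0)+\zeta+2A^2D/n,
\end{equation}
and the same holds for $m_0$ with $\zeta=0$. Thus $\Delta_m\le L\Delta(D)+\rho_n\zeta$ and $\Delta_{m_0}\le L\Delta(D)$. For $\rho_n$ small enough, it follows that
\begin{equation}\label{eq.small}
\zeta+\Delta_m+|\eh_m-g_D(1)|\le L\Delta(D).
\end{equation}
By definition, $g_D(1\pm\eta)\le b_m-(1\pm\eta)v_m=g_D(1)+\zeta\mp\eta v_m$. Hence
\[ \frac{g_D(1-\eta)-g_D(1)-\zeta}{\eta}\le v_m\le\frac{g_D(1)-g_D(1+\eta)+\zeta}{\eta} . \]
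Inserting this in the equality of \eqref{eq.R} gives $H_D(-\eta)-2\zeta/\eta\le R_m\le H_D(\eta)+3\zeta/\eta$. We conclude by \eqref{eq.small} and Lemma~\ref{le.conc}.\qed

\subsection{Proof of Theorem~\ref{th.limit}}

By \hyp{S1}--\hyp{S3} and the compactness of $[0,\infty]$, the quantity $N^p\min_mR_m=\min_DN^pg_D(-1)$ tends to $\RR^\star$. Since $N^p(\ln n)^2/n\to0$, Lemma~\ref{le.conc} gives the limit of the oracle loss.

\begin{claim}\label{cl.limit}
Let $m_n\in\Mdim(D_n)$, with $D_n/N\to d$ along a subsequence. If $d\in\{0,\infty\}$, then $N^p\loss{m_n}\to\infty$. Otherwise, all limit points of $N^p\loss{m_n}$ lie in $[\RR_-(\theta),\RR_+(\theta)]$, where $\theta=d^{p+1}$.
\end{claim}

\begin{proof}
If $d=0$, use $\loss{m_n}\ge g_{D_n}(0)$ and \hyp{S2}. If $d=\infty$, Theorem~\ref{th.nonas} with $\eta=1$ gives
\[ \loss{m_n}\ge2g_{D_n}(0)-g_{D_n}(1)-L\Delta(D_n). \]
By \hyp{S3}, this is eventually at least a positive multiple of $D_n/n$, and $N^pD_n/n=D_n/N\to\infty$. If $0<d<\infty$, then \hyp{S1} gives $N^p\Delta(D_n)\to0$ and, for $\eta\neq0$,
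\[ N^pH_{D_n}(\eta)\to\theta^{-\kappa}\Big(G(\theta)-2\,\frac{G(\theta+\eta\theta)-G(\theta)}{\eta}\Big). \]
Apply Theorem~\ref{th.nonas}, then let $\eta$ tend to $0$.
\end{proof}

Every $d>0$ is attained. So all limit points of $N^p\min_{\Mdim}\loss{m}$ lie between $\inf\RR_-$ and $\inf\RR_+$. These two numbers are equal, because $\RR_+(\theta')\to\RR_-(\theta)$ as $\theta'\uparrow\theta$.

By concavity, $-\theta G'_-(\theta)\ge G(0)-G(\theta)$, so that
\begin{equation}\label{eq.lower}
\RR_-(\theta)\ge\theta^{-\kappa}\big(2G(0)-G(\theta)\big)>0 .
\end{equation}
As $G$ is concave, nonincreasing and nonconstant, it decreases at least linearly at $+\infty$. Hence $\RR_-$ tends to infinity at $0$ and at $\infty$. It is lower semicontinuous, since $-G'_-$ is nondecreasing and left-continuous. So $\RR^{\dim}$ is attained and positive.

Finally, $G(\theta)-G(-\theta)=\int_{-\theta}^\theta G'_-\ge2\theta G'_-(\theta)$, with equality if and only if $G$ is affine on $[-\theta,\theta]$. Thus $\RR_-(\theta)\ge\theta^{-\kappa}G(-\theta)\ge\RR^\star$, and $\C=1$ exactly when both inequalities are equalities for some $\theta$.\qed

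\subsection{Proof of Proposition~\ref{pro.scaling}}

Assumption \hyp{A3} holds because $\ln\card\M_n=o((\ln n)^2)$. For $x$ in a cell $I$, the number $K_m(x)$ is the maximum of $Q(x)^2$ over polynomials of degree less than $q$ with $\int_IQ^2f\le1$. Expanding $Q$ in Legendre polynomials gives $K_m\le q^2/(|I|\inf f)$ on $I$. Then $s_m^2\le K_m\int_Is^2f\le q^2\|s\|_\infty^2\sup f/\inf f$. This proves \hyp{A2}.

For \emph{any} partition $m$ of $[0,1]$ into intervals, define three step functions by their values on each cell $I$:
\[ U_m=\frac{q}{N|I|},\qquad a_m=\frac{q^p}{|I|^{p+1}}\min_{\deg Q<q}\int_I(s-Q)^2f,\qquad w_m=\frac1q\int_I\sigma^2K_mf . \]
Then
\begin{equation}\label{eq.dict}
\frac{D_m}{N}=\int U_m,\qquad N^pb_m=\int a_mU_m^{-p},\qquad N^pv_m=\int w_mU_m .
\end{equation}
The next three claims allow us to replace $a_m$ by $a$ and $w_m$ by $\sigma^2$, uniformly over all partitions.

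\begin{claim}\label{cl.a}
$\|a_m-a\|_1\to0$ as the largest cell length of $m$ tends to $0$.
\end{claim}

\begin{proof}
For a weight $\phi$ on $[0,1]$ with values in $[\inf f,\sup f]$, let $\omega(\phi)=q^p\min_Q\int_0^1(y^q/q!-Q)^2\phi$. The minimizing polynomials are uniformly bounded, so $\omega$ is Lipschitz for the $L^1$ norm. For a constant weight, $\omega(\phi)=\omega_q\phi$.

Suppose first that $s\in C^q[0,1]$. On a cell $I$ with left end $x_I$, Taylor's formula gives
\[ a_m=s^{(q)}(x_I)^2\,\omega\big(f(x_I+|I|\,\cdot\,)\big)+o(1) \]
uniformly. Hence $\|a_m-a\|_1\le o(1)+\mathcal O(\sum_I\int_I|f-f_I|)$, where $f_I$ is the mean of $f$ on $I$. This sum tends to $0$ for continuous $f$, hence for every $f\in L^1$ by density.

In general, on each cell $\sqrt{a_m}$ is a seminorm of $s$. Taylor's formula with integral remainder gives $a_m\le q^p(\sup f)|I|^{-1}\int_I(s^{(q)})^2$. So replacing $s$ by $\tilde s\in C^q[0,1]$ moves $\sqrt{a_m}$ and $\sqrt a$ by $\mathcal O(\|s^{(q)}-\tilde s^{(q)}\|_2)$ in $L^2$, uniformly in $m$. This can be made arbitrarily small.
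\end{proof}

\begin{claim}\label{cl.w}
As $n\to\infty$, we have $|\int(w_m-\sigma^2)V|\le o(1)(1+\int V)$, uniformly over $m$ and over functions $V$ that are constant on each cell and satisfy $0\le V\le U_m$.
\end{claim}

\begin{proof}
Since $\int_IK_mf=q$, the value of $w_m$ on $I$ is a weighted mean of $\sigma^2$ over $I$. If $q=1$ and $f=1$, it is the ordinary mean, and the integral vanishes. Otherwise, for each $\delta>0$, the function $\sigma^2$ is uniformly within $\delta$ of a step function. On the cells where that step function is constant, $|w_m-\sigma^2|\le2\delta$. The number of other cells is bounded in terms of $\delta$, and each contributes at most $\|\sigma\|_\infty^2q/N$.
\end{proof}

\begin{claim}\label{cl.bias}
For fixed $\delta>0$, we have $N^pb_m\ge\int a(U_m+\delta)^{-p}-o(1)$ as $n\to\infty$, uniformly in $m$.
\end{claim}

\begin{proof}
Cut each cell into $\lceil\delta/U_m\rceil$ equal parts. The new partition $m'$ satisfies $\delta\le U_{m'}\le U_m+\delta$, so its cells have length at most $q/(\delta N)$. By \eqref{eq.dict},
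\[ N^pb_m\ge N^pb_{m'}\ge\int aU_{m'}^{-p}-\delta^{-p}\|a_{m'}-a\|_1 , \]
and Claim~\ref{cl.a} applies.
\end{proof}

The function $G$ in \eqref{eq.G} is Lipschitz. H\"older's inequality gives $G(0)\ge(\int a^{1/(p+1)})^{p+1}>0$, and $G$ is nonconstant because $G(\theta)\le\int a-\theta\int\sigma^2$. By homogeneity,
\begin{equation}\label{eq.E}
E_\tau(d):=d^{-p}G(\tau d^{p+1})=\inf\Big\{\int aU^{-p}-\tau\int\sigma^2U\ :\ U\in\U,\ \int U=d\Big\}.
\end{equation}
In particular, $\RR^\star=\inf_{U\in\U}\int(aU^{-p}+\sigma^2U)$.

\emph{Lower bound in \hyp{S1}, and \hyp{S2}.} If $m\in\M_n$, then $U_m+\delta\in\U$. Claims~\ref{cl.w} and~\ref{cl.bias} give
\[ N^p(b_m-\tau v_m)\ge E_\tau(D_m/N+\delta)-|\tau|\delta\|\sigma\|_\infty^2-o(1)(1+D_m/N). \]
Let $n\to\infty$, then $\delta\to0$. This proves the lower bound in \hyp{S1} and, with $\tau=0$, condition \hyp{S2}.

\emph{Upper bound in \hyp{S1}.} Let $U\in\U$ with $\int U=d$, and let $D_n$ be any multiples of $q$ with $D_n/N\to d$. In case \hyp{Var}, choose splits on the grid that converge to a set of $k$ points containing the jumps of $U$. In all three cases, the function $\bar U_n$ of block means of $U$ tends to $U$ in $L^1$, and $N\min_B|B|\to\infty$.

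Give each block $B$ a number of cells within $1$ of $D_n(qd)^{-1}\int_BU$, so that the total is $D_n/q$. For large $n$ this defines a model $m\in\M_n$ of dimension $D_n$; hence every $d>0$ is attained. Moreover, $U_m/\bar U_n\to1$ uniformly. So $U_m\to U$ in $L^1$, while $U_m$ stays between two positive constants. By \eqref{eq.dict} and Claims~\ref{cl.a} and~\ref{cl.w}, $N^p(b_m-\tau v_m)\to\int aU^{-p}-\tau\int\sigma^2U$.

\emph{Condition \hyp{S3}.} Let $D_n/N\to\infty$ and $J=D_n/q$, and take the splits of some model with $J$ cells. A block $B$ may receive from $1$ to $\lfloor M_n|B|\rfloor$ cells, and $J\le\sum_B\lfloor M_n|B|\rfloor\le M_n$. The numbers $\max\{1,\lfloor J|B|/2\rfloor\}$ are admissible, and their sum is at most $J$ for large $n$. Increasing them, we obtain $m\in\M_n$ with dimension $D_n$ and $U_m\ge D_n/(4N)$. Claim~\ref{cl.a} gives $N^pb_m\to0$. Claim~\ref{cl.w} with $V=D_n/(4N)$ then yields
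\[ \limsup ng_{D_n}(1)/D_n\le-\tfrac14\int\sigma^2<0 . \]
Lastly, for any $m\in\M_n$, let $V=\min\{U_m,1/\delta\}$. Then $V+\delta\in\U$ and $(U_m+\delta)^{-p}\ge(V+\delta)^{-p}-\delta^p$. Claims~\ref{cl.w} and~\ref{cl.bias} give
\[ N^pR_m\ge\RR^\star-\delta^p\int a-\delta\|\sigma\|_\infty^2-o(1) \]
uniformly in $m$, which completes \hyp{S3}.\qed

\subsection{Proof of Theorem~\ref{th.formula}}

Here $\U$ is convex. For $U\in\U$, we have $\int aU^{-p}=\int\alpha^{p+1}U^{-p}$ and $\int\sigma^2U=\int wU$. So $E:=E_1$ is a finite convex function on $(0,\infty)$.

For $z=w$, or $z=\lambda-w$ with $\lambda\ge\wmax$, the infimum of $\int(\alpha^{p+1}U^{-p}+zU)$ over $\U$ can be taken under the integral. In case \hyp{Fix}, this is done block by block. In case \hyp{Grow}, truncate the pointwise minimizer to $[\delta,1/\delta]$, approximate it by step functions, and let $\delta\to0$ by dominated convergence. By \eqref{eq.amgm}, we get $\RR^\star=c\int\alpha w^\kappa$ and
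\[ \Phi(\lambda):=\inf_{d>0}\{E(d)+\lambda d\}=c\int\alpha(\lambda-w)^\kappa\qquad(\lambda\ge\wmax). \]
For $\lambda<\wmax$ we have $\Phi(\lambda)=-\infty$, as one sees by making $U$ large on a block or interval where the mean of $w$ exceeds $\lambda$.

\emph{Part (i).} By convex duality, $E(d)=\max_{\lambda\ge\wmax}\{\Phi(\lambda)-\lambda d\}$, and the maximizers are the opposites of the subgradients of $E$ at $d$. Since $\Phi$ is strictly concave, there is a single maximizer $\lambda(d)$. So $E$ is continuously differentiable, with $E'(d)=-\lambda(d)$. From $G(d^{p+1})=d^pE(d)$, we obtain
\begin{equation}\label{eq.Rd}
\RR_\pm(d^{p+1})=E(d)-\frac{2}{p+1}\big(pE(d)+dE'(d)\big)=\frac{1-p}{1+p}\,\Phi(\lambda(d))+d\,\lambda(d).
\end{equation}
On $(\wmax,\infty)$, the derivative $\Phi'(\lambda)=c\kappa\int\alpha(\lambda-w)^{-1/(p+1)}$ decreases continuously from some $d_0\in(0,\infty]$ to $0$. At $d=\Phi'(\lambda)$ we have $\lambda(d)=\lambda$, and \eqref{eq.Rd} equals
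\begin{equation}\label{eq.num}
c\int\alpha\,\frac{\lambda+(p-1)w}{(p+1)(\lambda-w)^{1/(p+1)}} .
\end{equation}
For $d\ge d_0$ we have $\lambda(d)=\wmax$, so \eqref{eq.Rd} increases with $d$. By continuity, $\RR^{\dim}$ is the infimum of \eqref{eq.num} over $\lambda>\wmax$. Theorem~\ref{th.limit} gives (i).

\emph{Part (ii).} Write $\lambda+(p-1)w=(\lambda-w)+pw$. By the weighted arithmetic--geometric mean inequality, the fraction in \eqref{eq.num} is at least $w^\kappa$, with equality only if $\lambda=2w$. It tends to infinity as $\lambda\to\infty$, and as $\lambda\downarrow w>0$.

If $\C=1$, take a minimizing sequence that converges to some $\lambda\in[\wmax,\infty]$. Fatou's lemma forces $w=\lambda/2$ almost everywhere on $\{\alpha>0\}$. Conversely, under the stated condition, $\C(\lambda)\to1$ as $\lambda\downarrow2w_0$.

\emph{Part (iii).} Let $T_m=N^p(\eh_m+\lambda D_m/n)$, so that $\mh$ minimizes $T_m$. By \eqref{eq.small} and \hyp{S1}, if $m_n\in\Mdim(D_n)$ and $D_n/N\to d\in(0,\infty)$, then $T_{m_n}\to E(d)+\lambda d$. Hence $\limsup T_{\mh}\le\Phi(\lambda)$.

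If $0\le\lambda<\wmax$, then $T_{\mh}\to-\infty$. Lemma~\ref{le.conc} gives $T_m\ge-2N^pR_m-o(1)$. So $N^pR_{\mh}\to\infty$, and $N^p\loss{\mh}\to\infty$ too.

Let now $\lambda>\wmax$. By Claim~\ref{cl.w}, uniformly over $\M_n$,
\begin{equation}\label{eq.vmax}
N^pv_m\le\wmax D_m/N+o(1)(1+D_m/N).
\end{equation}
Lemma~\ref{le.conc} then gives $T_m\ge\frac12N^pb_m+\frac12(\lambda-\wmax)D_m/N-o(1)$. With \hyp{S2}, this keeps $D_{\mh}/N$ in a compact subset of $(0,\infty)$. Any limit point $d$ satisfies $E(d)+\lambda d\le\Phi(\lambda)$. Thus $\lambda(d)=\lambda$, that is, $d=\Phi'(\lambda)$. By Claim~\ref{cl.limit}, $N^p\loss{\mh}$ tends to \eqref{eq.num}.\qed

\subsection{Proof of Proposition~\ref{pro.sums}}

If $D_j/N\to d_j\in[0,\infty)$, then $N^pb_j(D_j)\to A_jd_j^{-p}\in(0,\infty]$ and $N^pv_j(D_j)\to w_jd_j$. By compactness, \hyp{S1} and \hyp{S2} hold with
\[ E_\tau(d)=\min_{d_1+\dots+d_k=d}\ \sum_j(A_jd_j^{-p}-\tau w_jd_j). \]
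This is \eqref{eq.E} for $k$ blocks of equal length, on which $a=k^{p+1}A_j$ and $\sigma^2=w_j$. If $D/N\to\infty$, splitting $D$ evenly among the regions gives the first part of \hyp{S3}. The second part holds because $N^pv_m\to\infty$ for every model of dimension $D$. Finally, \eqref{eq.vmax} follows from $nv_j(D)/D\to w_j$. The proof of Theorem~\ref{th.formula} uses nothing else.\qed

\subsection{Proof of Theorem~\ref{th.var}}

Convergence follows from Theorem~\ref{th.limit} and Proposition~\ref{pro.scaling}. Among probability densities that are constant on the blocks of $\bt$, the infimum of $\int au^{-p}$ is $\beta(\bt)^{p+1}$. It is reached at $u=\mu_B/|B|$, or approached by mixing this density with the uniform one when some $\mu_B$ vanish. Hence $G(0)=\min_\bt\beta(\bt)^{p+1}$.

\emph{Part (i).} Let $\bt$ be best approximating, and $\nu=\sum_B\mu_Bw_B$. The density above shows that $G(\theta)\le G(0)-\theta\nu$. By \eqref{eq.lower} and \eqref{eq.amgm},
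\[ \RR^{\dim}\ge\inf_{\theta>0}\theta^{-\kappa}\big(G(0)+\theta\nu\big)=c\,\beta(\bt)\,\nu^\kappa . \]
On the other hand, restricting $U$ to the blocks of $\bt$ and using \eqref{eq.amgm} on each block gives $\RR^\star\le c\,\beta(\bt)\sum_B\mu_Bw_B^\kappa$. The ratio of these two bounds exceeds $1$ by the strict concavity of $y\mapsto y^\kappa$.

\emph{Part (ii).} If $a$ is constant, then $\beta_B=a^{1/(p+1)}|B|$, so $\beta$ does not depend on $\bt$. If $\sigma$ is not almost everywhere constant, $\sigma^2$ has different means on $[0,t]$ and $[t,1]$ for some $t$, and (i) applies to any $\bt$ containing $t$. Otherwise $G$ is affine, $\RR^\star$ is attained, and $\C=1$.

\emph{Part (iii).} Here $a$ is proportional to $\cos^2(\pi x)$. By H\"older's inequality, $\beta(\{t\})^3\le\int a$, with equality exactly when $a$ has the same mean on the two blocks. Equality holds for $t=1/2$ and fails for $t=1/4$. So there are $\eta>0$ and a closed interval $T\subset(0,1)$, with $1/2$ in its interior, such that $\beta(\{t\})^3\ge G(0)+\eta$ on $T$.

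Let $\chi$ be smooth and supported in $T$, with $|\chi'|\le1$ and $\chi(1/2)\ne0$. Put $\sigma^2=1+\delta\chi'$, with $0<\delta\le1/2$. Then $\int_0^{1/2}\sigma^2-\int_{1/2}^1\sigma^2=2\delta\chi(1/2)\neq0$.

Let $u$ be a density with split $t$. If $t\notin T$, then $\int\sigma^2u=1$. If $t\in T$, then $|\int\sigma^2u-1|\le\delta$ and $\int au^{-2}\ge G(0)+\eta$. Since the best approximating splits lie outside $T$, it follows that
\[ G(\theta)=G(0)-\theta\qquad\text{for }|\theta|\le\eta/\delta . \]
Moreover, $G(0)+\theta/2\le G(-\theta)\le G(0)+\theta$ for all $\theta>0$, and $G(0)$ does not depend on $\delta$. So $\RR^\star$ is attained at some $\theta\le8(G(0)+1)^3$. For $\delta$ small enough, Theorem~\ref{th.limit} gives $\C=1$.\qed

\subsection{Proof of Theorem~\ref{th.worst}}

\emph{Part (i).} A computation gives
\[ z\psi'(z)=\frac{\kappa}{p+1}\big((z-1)^\kappa-(z-1)^{\kappa-2}\big), \]
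which is increasing and vanishes at $z=2$. So $\psi$ is a strictly convex function of $\ln z$. Its minimum is $\psi(2)=1$, and it tends to infinity at $1$ and at $\infty$. On $(\max\{2,r\},2r)$, the difference $\psi(\lambda)-\psi(\lambda/r)$ therefore increases from a negative to a positive value, which justifies the definition of $\lambda_r$.

By \eqref{eq.Clambda}, $\C(\lambda)$ is the mean of $\psi(\lambda/w)$ for the probability density proportional to $\alpha w^\kappa$. At $\lambda=\lambda_rw_*$, the ratio $\lambda/w$ lies in $[\lambda_r/r,\lambda_r]$, where $\psi\le\Gamma_p(r)$. This proves the upper bound.

For equality, take $\sigma^2=r$ on $[0,t)$ and $\sigma^2=1$ on $[t,1]$, where $t$ is a split in case \hyp{Fix} and any point of $(0,1)$ in case \hyp{Grow}. Then
\[ \C(\lambda)=\mu\,\psi(\lambda/r)+(1-\mu)\,\psi(\lambda), \]
and any $\mu\in(0,1)$ is obtained by rescaling $s^{(q)}$ on one side of $t$. Since $\psi'(\lambda_r/r)<0<\psi'(\lambda_r)$, some $\mu$ makes $\lambda_r$ a critical point. By convexity in $\ln\lambda$ it is the minimizer, so $\C=\Gamma_p(r)$.

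As $r\to\infty$, we have $\psi(\lambda_r/r)=\psi(\lambda_r)\to\infty$ with $\lambda_r/r<2$. Hence $\lambda_r\sim r$ and $\Gamma_p(r)\sim r^\kappa/(p+1)$. As $r\to1$, use $\psi(2e^y)-1\sim2py^2/(p+1)^2$ for $y\to0$. The equation defining $\lambda_r$ then gives $\ln(\lambda_r/2)\sim(\ln r)/2$, and the second equivalent follows.

\emph{Part (ii).} Since $w_*D_m/n\le v_m\le rw_*D_m/n$, the penalty lies between $2v_m$ and $2rv_m$. By Lemma~\ref{le.conc},
\[ R_m-L\Delta_m\le\eh_m+2rw_*D_m/n\le(2r-1)R_m+L\Delta_m . \]
So $R_{\mh}-L\Delta_{\mh}\le(2r-1)R_m+L\Delta_m$ for every $m$. Lemma~\ref{le.conc} turns this into the stated inequality.

For optimality, let $s(x)=x$ and $f=1$, with $\sigma^2=r$ on $[0,1/2)$ and $\sigma^2=1$ on $[1/2,1]$. The regressogram model with $D_1$ and $D_2$ equal cells on the two halves has
\[ b=\frac{D_1^{-2}+D_2^{-2}}{96},\qquad v=\frac{rD_1+D_2}{n} . \]
Fix $z\in(0,r-1)$, and let $\M_n=\{m,m'\}$, where both models have dimension $\lceil\sqrt n\rceil$. For $m$ take $D_1=\lceil n^{1/3}\rceil$, and for $m'$ take $D_2=\lceil(96z)^{-1/2}n^{1/4}\rceil$. Then \hyp{AS} holds, and
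\[ \sqrt n\,(b_m,v_m)\to(0,1),\qquad\sqrt n\,(b_{m'},v_{m'})\to(z,r). \]
Since $z-r<-1$, Lemma~\ref{le.conc} shows that $\Mdim=\{m'\}$ on $\Omega_n$ for large $n$. Hence $\Ch\tos r+z$, which can be taken arbitrarily close to $2r-1$.\qed

\end{document}
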